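\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry, paralist, tikz}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\newcommand{\Cl}{\operatorname{Cl}}

\title{A nine-vertex counterexample to the ridge-chordality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Bolognini found constructible $2$-complexes that are not ridge-chordal, although the Alexander duals of their clique complexes are shellable and even $4$-decomposable. We give a short, computer-free proof of their theorem, using three copies of a five-vertex complex whose dual is a path. The proof gives $3$-decomposable duals, and works for any number $n\ge 9$ of vertices.
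\end{abstract}

\maketitle

\section{Introduction}

Shellability and chordality are linked by Alexander duality: a non-complete graph is chordal exactly when the dual of its clique complex is shellable. To carry chordality over to higher dimensions, Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ1} proposed the following notion. Let $\Delta$ be a pure $d$-dimensional simplicial complex with vertex set $V$. Its \emph{ridges} are its faces of dimension $d-1$. A subset of $V$ is a \emph{clique} if each of its $(d+1)$-element subsets is a facet. One calls $\Delta$ \emph{ridge-chordal} if all its facets can be removed by iterating this move: choose a ridge whose star, in the current complex, has a clique as its vertex set, and discard the facets containing that ridge.

The cliques of $\Delta$ form a simplicial complex $\Cl(\Delta)$, whose Alexander dual we denote by
\[ \Delta^* := \{F\subseteq V : V\setminus F \text{ is not a clique of } \Delta\}. \]
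The case of graphs suggested the following statement.

\begin{conjecture}[{\cite[Question 6.3]{BF}, \cite[Conjecture 4.8]{Doc}, \cite[Statement A]{N}}]\label{conj}
Whenever $\Delta^*$ is shellable, $\Delta$ is ridge-chordal.
\end{conjecture}

Three earlier results are relevant to this note.
\begin{compactenum}[(1)]
\item Benedetti and Bolognini \cite[Theorem A]{BB} refuted Conjecture \ref{conj}. For every $k\ge2$ they gave a constructible, non-ridge-chordal $2$-complex whose dual is pure of dimension $5k-2$, shellable and $4$-decomposable. They glue $k$ copies of a seven-vertex complex taken from \cite{ABL}. The proof is a double induction, whose base case rests on computer checks and on a shelling of $22$ facets.
\item Shellability of the dual is preserved by gluing along a clique \cite[Section 2]{BYZ2}. This can replace part of the argument in \cite{BB}. However, it still needs the shelling of $22$ facets, and it does not address $4$-decomposability.
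\item Conjecture \ref{conj} would have implied Simon's conjecture \cite{Simon} on the extendable shellability of skeleta of simplices, which Bolognini and Sentinelli recently disproved \cite{BS}. Their work yields another counterexample to Conjecture \ref{conj}, of dimension $11$, starting from a complex found by enumeration.
\end{compactenum}

Here we prove a slightly stronger form of the result in (1), by a much shorter argument.

\begin{maintheorem}\label{main}
For every $n\ge 9$, some constructible and contractible $2$-complex $\Delta_n$ on $n$ vertices fails to be ridge-chordal, while $\Delta_n^*$ is pure of dimension $n-4$, $3$-decomposable, and hence shellable.
\end{maintheorem}

Since $3$-decomposable complexes are $4$-decomposable, the choice $n=5k+2$ gives the full theorem of Benedetti and Bolognini. We keep two ideas from their paper: glue pieces along their free edges until none is left, and shed large faces from the dual. The saving comes from the choice of the piece. Ours has three free edges instead of one, but its dual is just a path. The only shellings to be checked are those of this path, of the piece itself (six triangles), and of an octahedron with one facet removed.

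\section{Construction of the counterexamples}

A face $\sigma$ of a pure complex $A$ is \emph{shedding} if its deletion $\{\tau\in A:\sigma\not\subseteq\tau\}$ is pure and has the same dimension as $A$. The complex $A$ is \emph{$k$-decomposable} if it is a simplex, or if it has a shedding face of dimension at most $k$ whose link and deletion are $k$-decomposable. This property gets weaker as $k$ grows. We use two classical results of Provan and Billera \cite{PB}:
\begin{compactitem}
\item a pure $d$-complex is shellable if and only if it is $d$-decomposable;
\item the independent sets of a matroid form a $0$-decomposable complex.
\end{compactitem}

From now on, $\Delta$ is a pure $2$-complex with vertex set $V$. A three-element subset of $V$ is a \emph{triple}, and it is \emph{missing} if it is not a triangle of $\Delta$. We only take duals of complexes that have a missing triple. A set fails to be a clique exactly when it contains a missing triple, so
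\begin{equation}\label{eq:dual}
\text{the facets of $\Delta^*$ are the complements of the missing triples of $\Delta$.}
\end{equation}
In particular, $\Delta^*$ is pure of dimension $|V|-4$.

A triangle is constructible, and so is the union of two constructible $2$-complexes whose intersection is a path with at least one edge. If both complexes are contractible, so is such a union. We begin with our building block.

\begin{lemma}\label{lem:block}
Let $G$ be the complex with triangles $124,\ 234,\ 245,\ 134,\ 235,\ 135$.
\begin{compactenum}[\rm (i)]
\item $G$ is constructible and contractible.
\item $G^*$ is the path with edges $12, 23, 34, 45$.
\item Each of the pairs $12$, $15$, $45$ lies in one triangle of $G$. Every other pair lies in at least two.
\end{compactenum}
\end{lemma}

\begin{proof}
In the order listed, each triangle after the first meets the union of the previous ones in a path with one or two edges. This gives (i). The missing triples are $345, 145, 125, 123$, so (ii) follows from \eqref{eq:dual}. A pair lies in three triples, and the missing ones among them correspond to the edges of $G^*$ spanned by the other three vertices. Three vertices of the path $G^*$ span at most two edges, with equality only for $345$, $234$ and $123$. This gives (iii).
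\end{proof}

Take nine vertices $x_i,y_i,z_i$, with $i=1,2,3$ read modulo $3$. Let $G_i$ be the copy of $G$ obtained by the substitution
\[ (1,2,3,4,5)\ \longmapsto\ (x_i,\ y_i,\ z_i,\ y_{i+1},\ x_{i+1}), \]
and let $P_i$ be its vertex set. Let $C$ be the triangle $x_1x_2x_3$, and put
\[ D := C\cup G_1\cup G_2\cup G_3 . \]
Any two of these four pieces share exactly two vertices, and the edge between them; see Figure \ref{fig}. The piece $G_i$ shares $y_ix_i$ with $G_{i-1}$, shares $x_ix_{i+1}$ with $C$, and shares $x_{i+1}y_{i+1}$ with $G_{i+1}$. These are the copies of $12$, $15$ and $45$. So by Lemma \ref{lem:block}(iii),
\begin{equation}\label{eq:nofree}
\text{every edge of $D$ lies in at least two triangles of $D$.}
\end{equation}
For $n\ge9$, let $\Delta_n$ be the union of $D$ with the triangles $x_1x_2w_j$, where $w_1,\dots,w_{n-9}$ are new vertices.

\begin{figure}[htb]
\centering
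\begin{tikzpicture}[font=\small]
\foreach \i/\a/\b in {1/90/150, 2/210/270, 3/330/30}{
  \coordinate (x\i) at (\a:0.8);
  \coordinate (y\i) at (\a:2.2);
  \coordinate (z\i) at (\b:1.9);
}
\foreach \i/\j in {1/2, 2/3, 3/1}{
  \filldraw[fill=black!10] (x\i)--(y\i)--(z\i)--(y\j)--(x\j)--cycle;
}
\foreach \i/\j in {1/2, 2/3, 3/1}{
  \draw[very thick] (y\i)--(x\i)--(x\j);
}
\foreach \i/\a/\b/\c in {1/90/150/107, 2/210/270/227, 3/330/30/347}{
  \fill (x\i) circle (2pt) (y\i) circle (2pt) (z\i) circle (2pt);
  \node at (\c:0.98) {$x_{\i}$};
  \node at (\a:2.5) {$y_{\i}$};
  \node at (\b:2.2) {$z_{\i}$};
  \node at (\b:1.3) {$G_{\i}$};
}
\node at (0,0) {$C$};
\end{tikzpicture}
\caption{A scheme of $D$. Each pentagon stands for a copy of $G$ on its five vertices. The bold edges are those shared by two pieces.}
\label{fig}
\end{figure}

\begin{proposition}\label{prop}
The complex $\Delta_n$ is constructible and contractible, but not ridge-chordal.
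\end{proposition}

\begin{proof}
Starting from $C$, attach $G_1$, $G_2$, $G_3$ in this order. The successive intersections are the paths $(x_1,x_2)$, $(y_2,x_2,x_3)$ and $(y_3,x_3,x_1,y_1)$. Each remaining triangle is then attached along $x_1x_2$. By Lemma \ref{lem:block}(i), $\Delta_n$ is constructible and contractible. In particular $H_2(\Delta_n)=0$, so $\Delta_n$ has no clique of size four.

Suppose $\Delta_n$ is ridge-chordal, and consider the first move that discards a triangle of $D$. Its ridge is an edge of $D$. By \eqref{eq:nofree}, this edge lies in two triangles of $D$, and both are still present. Their four vertices then form a clique, a contradiction.
\end{proof}

It remains to decompose $\Delta_n^*$. For $W\subseteq V$, let $\Delta[W]$ consist of the triangles of $\Delta$ inside $W$; its dual is taken with respect to the ground set $W$. To \emph{fill} $W$ means to add to $\Delta$ all triples of $W$. The next lemma is the usual exchange criterion for shedding faces (cf.~\cite[Definition 3.1]{Wood}), translated by \eqref{eq:dual}.

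\begin{lemma}\label{lem:fill}
Let $W\subsetneq V$ contain a missing triple. Assume that
\begin{quote}
$(*)$ for every missing triple $T\subseteq W$ and every $v\in V\setminus W$, there is an $u\in T$ such that $(T\setminus\{u\})\cup\{v\}$ is missing.
\end{quote}
Then $V\setminus W$ is a shedding face of $\Delta^*$. Its link is $\Delta[W]^*$, and its deletion is the dual of the complex obtained from $\Delta$ by filling $W$.
\end{lemma}

\begin{proof}
A facet $V\setminus T$ of $\Delta^*$ contains $\sigma:=V\setminus W$ if and only if $T\subseteq W$. So $\sigma$ is a face, with the stated link. Let $\tau$ be a subset of such a facet with $\sigma\not\subseteq\tau$, and pick $v\in\sigma\setminus\tau$. Then $\tau$ is disjoint from the missing triple $T'=(T\setminus\{u\})\cup\{v\}$ given by $(*)$, and $T'\not\subseteq W$. Hence the deletion of $\sigma$ is generated by the complements of the missing triples not contained in $W$. These are the triples that are still missing after $W$ is filled.
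\end{proof}

Call a vertex \emph{simplicial} if the vertices of its star form a clique. Shedding such vertices is a familiar device, cf.~\cite{Wood}.

\begin{lemma}\label{lem:simplicial}
Let $v$ be a simplicial vertex of $\Delta$, and let $W=V\setminus\{v\}$. If $\Delta[W]^*$ is $3$-decomposable, then so is $\Delta^*$.
\end{lemma}

\begin{proof}
Let $Q$ be the vertex set of the star of $v$. If $T\subseteq W$ violated $(*)$, it would lie in the clique $Q$, so it would not be missing. By Lemma \ref{lem:fill}, $v$ is a shedding vertex of $\Delta^*$ with link $\Delta[W]^*$. The facets of its deletion are the sets $W\setminus e$, where $e\subseteq W$ is a pair not contained in $Q$. In other words, they are the $(|W|-2)$-subsets of $W$ that do not contain $W\setminus Q$. These are the bases of a matroid: take the matroid on $W$ whose only circuit is $W\setminus Q$, and truncate it to rank $|W|-2$. So the deletion is $0$-decomposable.
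\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{eq:dual} and Proposition \ref{prop}, we only have to show that $\Delta_n^*$ is $3$-decomposable. Put $D_0:=D$, and for $i=1,2,3$ let $D_i$ be obtained from $D_{i-1}$ by filling $P_i$. Thus the triangles of $D_3$ are $C$ and all the triples of $P_1$, $P_2$ and $P_3$.

We start with the restriction $O$ of $D_3$ to the six vertices $x_i,y_i$. Its missing triples are those that meet each of the three pairs $\{x_i,y_i\}$, except for $x_1x_2x_3$. So $O^*$ is the boundary of an octahedron with the facet $y_1y_2y_3$ removed. Ordering its seven triangles by increasing number of $y$'s gives a shelling, so $O^*$ is $2$-decomposable. Now restore $z_1,z_2,z_3$ one at a time. Each $z_i$ is simplicial, because the vertex set of its star is the clique $P_i$. By Lemma \ref{lem:simplicial}, $D_3^*$ is $3$-decomposable.

Next we apply Lemma \ref{lem:fill} to $D_{i-1}$ with $W=P_i$. A triangle of $D_{i-1}$ with exactly two vertices in $P_i$ is either $C$ or a triple of another $P_j$. Hence it meets $P_i$ in an edge of the path $(y_i,x_i,x_{i+1},y_{i+1})$. A triple violating $(*)$ would have all three of its edges on this path, which is impossible. So the complement of $P_i$, which has four vertices, is a $3$-dimensional shedding face of $D_{i-1}^*$. Its deletion is $D_i^*$. Its link is $G_i^*$, which is a path by Lemma \ref{lem:block}(ii), and therefore $1$-decomposable. Taking $i=3,2,1$ in turn, we find that $D^*=D_0^*$ is $3$-decomposable.

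Finally, $\Delta_n$ arises from $D$ by adding the simplicial vertices $w_j$ one at a time, and Lemma \ref{lem:simplicial} concludes the proof.
\end{proof}

\begin{remark}
Gluing shellable complexes along their free edges, to get a constructible complex that has none, is an idea found in Hachimori \cite{Hac} and Barmak \cite[Example 11.2.9]{Bar}. The layout of $D$ is close to that of the \emph{turbines} of Santamar\'ia-Galvis and Woodroofe \cite{SW}, in which blades with three adjacent free edges surround a central disc. Turbines are shellable and keep some free edges, whereas in $D$ all three free edges of each piece are covered.
\end{remark}

\begin{remark}
Benedetti and Bolognini asked whether Conjecture \ref{conj} holds if $\Delta$ is assumed shellable too \cite[Question 10]{BB}. The $11$-dimensional example in \cite{BS} shows that it does not. In fact, it fails already for a $2$-complex on ten vertices. Add to $D$ a new vertex $c$ and all the triples containing $c$. The result is shellable: first shell the cone over the complete graph, then attach each triangle of $D$ along its whole boundary. The missing triples have not changed, so the dual is a cone over $D^*$, and is shellable. The nine old vertices still contain no clique of size four, so the argument of Proposition \ref{prop} rules out ridge-chordality.
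\end{remark}

\section{Open problems}

Conjecture \ref{conj} holds for $0$-decomposable duals by \cite[Theorem 3.10]{N} and \cite[Theorem 5.2]{BF}, and fails for $3$-decomposable ones by Theorem \ref{main}. Our construction leaves two questions unanswered.

\begin{question}
Can a $2$-complex that is not ridge-chordal have a $2$-decomposable, or even a $1$-decomposable, dual?
\end{question}

\begin{question}
Does Conjecture \ref{conj} hold for all $2$-complexes with at most eight vertices?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABL} K.~A. Adiprasito, B. Benedetti, F.~H. Lutz, \emph{Extremal examples of collapsible complexes and random discrete Morse theory}, Discrete Comput. Geom. 57 (2017), 824--853.

\bibitem{Bar} J.~A. Barmak, \emph{Algebraic Topology of Finite Topological Spaces and Applications}, Lecture Notes in Math. 2032, Springer, 2011.

\bibitem{BB} B. Benedetti, D. Bolognini, \emph{Non-ridge-chordal complexes whose clique complex has shellable Alexander dual}, J. Combin. Theory Ser. A 180 (2021); arXiv:1910.06755.

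\bibitem{BF} M. Bigdeli, S. Faridi, \emph{Chordality, $d$-collapsibility, and componentwise linear ideals}, J. Combin. Theory Ser. A 172 (2020).

\bibitem{BYZ1} M. Bigdeli, A.~A. Yazdan Pour, R. Zaare-Nahandi, \emph{Stability of Betti numbers under reduction processes: towards chordality of clutters}, J. Combin. Theory Ser. A 145 (2017), 129--149.

\bibitem{BYZ2} M. Bigdeli, A.~A. Yazdan Pour, R. Zaare-Nahandi, \emph{Decomposable clutters and a generalization of Simon's conjecture}, J. Algebra 531 (2019), 102--124; arXiv:1807.11012.

\bibitem{BS} D. Bolognini, P. Sentinelli, \emph{Non-extendably shellable skeleta of simplices}, arXiv:2605.24732 (2026).

\bibitem{Doc} A. Dochtermann, \emph{Exposed circuits, linear quotients, and chordal clutters}, J. Combin. Theory Ser. A 177 (2021); arXiv:1812.08128.

\bibitem{Hac} M. Hachimori, \emph{Combinatorics of constructible complexes}, Ph.D. thesis, University of Tokyo, 2000.

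\bibitem{N} A. Nikseresht, \emph{Chordality of clutters with vertex decomposable dual and ascent of clutters}, J. Combin. Theory Ser. A 168 (2019), 318--337.

\bibitem{PB} J.~S. Provan, L.~J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. 5 (1980), 576--594.

\bibitem{SW} A. Santamar\'ia-Galvis, R. Woodroofe, \emph{Shellings from relative shellings, with an application to NP-completeness}, Discrete Comput. Geom. 66 (2021); arXiv:1906.01651.

\bibitem{Simon} R.~S. Simon, \emph{Combinatorial properties of ``cleanness''}, J. Algebra 167 (1994), 361--388.

\bibitem{Wood} R. Woodroofe, \emph{Chordal and sequentially Cohen--Macaulay clutters}, Electron. J. Combin. 18 (2011), Paper 208.

\end{thebibliography}

\end{document}
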